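\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,natbib}
\usepackage[margin=1in]{geometry}
\usepackage{setspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{dictionary}{Dictionary Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\title{Identifying Random Utility Models in Dictionary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
We give a short proof of the theorem of Caradonna and Turansick that two distributions over preferences generate the same choice probabilities exactly when their difference is a linear combination of Ryser swaps. Write preferences as words and list them as in a dictionary. Every preference is then either the first member of an event whose probability the data reveal, or the last of the four preferences involved in some swap. The theorem follows by examining the last preference on which the two distributions disagree. The argument also gives an explicit basis for the span of the swaps.
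\end{abstract}

\section{Introduction}

The random utility model explains choice frequencies by a distribution of preferences in a population. Once there are four alternatives, different distributions can produce the same frequencies on every menu \citep{fishburn}. An analyst who wants to recover the distribution must therefore restrict it, and needs to know which restrictions suffice.\medskip

\citet{ct24} answer this question completely. If two agents have the same set of $k$ favorite alternatives, they can trade their rankings of the remaining ones without affecting aggregate choice. Caradonna and Turansick call such a trade a Ryser swap, after \citet{ryser}. Their main theorem says that the swaps span every direction in which the model is unidentified. They prove it by rebuilding one distribution from the other, one preference and one rank at a time.\medskip

In this paper, we replace that construction with an observation about alphabetical order.

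\begin{example}\label{ex:intro}
Let the alternatives be $a,b,c,d$. Write each preference as a word, best alternative first, and list the $24$ words as in a dictionary. Take two distinct distributions with the same choice probabilities, and consider the \emph{last} word to which they assign different masses.\medskip

This word cannot be $bacd$. Choice data reveal the probability that $b$, and only $b$, is preferred to $a$, which is the total mass of $\{bacd, badc\}$. A discrepancy at $bacd$ would therefore force another at the later word $badc$.\medskip

The word can be $badc$. But $badc$ is the last of the four words
\[
ab\cdot cd, \qquad ab\cdot dc, \qquad ba\cdot cd, \qquad ba\cdot dc,
\]
and a swap moves mass between the outer two and the inner two. A multiple of this swap removes the discrepancy at $badc$ and otherwise affects only earlier words. \hfill $\blacksquare$
\end{example}

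We show that, for any number of alternatives, every word behaves like one of these two. The last discrepancy can thus always be pushed toward the front of the dictionary, until none is left.\medskip

Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:model} fixes notation. Section~\ref{sec:main} states the theorem and illustrates the argument, Section~\ref{sec:refine} gives two refinements, and Section~\ref{sec:conc} concludes. The complete proof of the theorem, which relies on no outside result, is in Appendices~\ref{app:prelim} and~\ref{app:main}.

\section{Related Literature}\label{sec:lit}

The result we prove is Theorem 1 of \citet{ct24}. It is also Theorem 1 of \citet{ct26}, which subsumes that paper and extends it to other models of choice. The four-preference example is due to \citet{fishburn}. \citet{falmagne} determined which events have probabilities revealed by choice data, and \citet{fiorini} interpreted these events as the edges of a graph whose paths are preferences.\medskip

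Closely related results appeared earlier in two other fields. In algebraic statistics, the counts of Falmagne's events are the sufficient statistics of the L-decomposable ranking model. \citet{csiszar} finds a Markov basis for this model consisting of swaps, and \citet{sw} extend her analysis to graded posets. In combinatorial optimization, \citet[Proposition 1 and Theorem 1]{cela} show that a function on the source--sink paths of an acyclic graph is a sum of edge costs if and only if its total over two paths is unchanged whenever they trade tails. Combined with Falmagne's result, each of these implies the theorem, the first by passing from integer to real vectors and the second by duality.\medskip

Our ingredients also have precedents. Cancelling a leading term is the basic step of Gaussian elimination and of Gr\"obner basis theory. Our alphabetical segments play the role of the default paths in \citet{cela}, who credit that device to Hu and Sotirov. Isolating a single preference by one of Falmagne's events is the idea behind edge decomposability in \citet{chambers}. \citet{ct26} use an order on the alternatives to select a unique `swap-progressive' rationalization. Our contribution is the Dictionary Lemma below, and the proof it allows.

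\section{Model and Primitives}\label{sec:model}

Let $X$ be a set of $n\ge 1$ alternatives. A {\bf listing} of $A\subseteq X$ is a word that uses each element of $A$ exactly once. A {\bf preference} is a linear order on $X$, which we identify with the listing of $X$ from best to worst. We write $\mathcal{L}$ for the set of preferences, $\mathbb{R}^{\mathcal{L}}$ for the signed measures on it, $\Delta(\mathcal{L})$ for the probability distributions, and $\delta_w$ for the unit mass at $w$.\medskip

For $\sigma\in\mathbb{R}^{\mathcal{L}}$ and $x\in B\subseteq X$, let
\[
\rho_\sigma(x,B)=\sigma\{w\in\mathcal{L} : x \text{ is the best element of } B \text{ under } w\}.
\]
Distributions $\mu$ and $\nu$ are {\bf observationally equivalent} if $\rho_\mu=\rho_\nu$. A {\bf model} is any set $\mathcal{M}\subseteq\Delta(\mathcal{L})$. It is {\bf identified} if $\mu\mapsto\rho_\mu$ is injective on $\mathcal{M}$.

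\section{The Combinatorics of Identification}\label{sec:main}

\subsection{Conjugate Squares and Ryser Swaps}

Let $p\ne p'$ be listings of a set $A$, and let $t\neq t'$ be listings of $X\setminus A$.\footnote{This forces $2\le |A|\le n-2$. The preferences $pt$ and $p't'$ are then a separable pair in the sense of \citet{ct24}, and every separable pair has this form, so the definitions here agree with theirs.} The four preferences $pt,\, pt',\, p't,\, p't'$ form a {\bf conjugate square}, and
\begin{equation}\label{eq:swap}
R=\delta_{pt'}+\delta_{p't}-\delta_{pt}-\delta_{p't'}
\end{equation}
is a {\bf Ryser swap}. A real multiple of $R$ is a {\bf weighted} swap. The {\bf Ryser subspace} $\mathcal{R}\subseteq\mathbb{R}^{\mathcal{L}}$ is the span of all swaps.

\begin{theorem}[\citealt{ct24}]\label{thm:main}
Distributions $\mu,\nu\in\Delta(\mathcal{L})$ are observationally equivalent if and only if $\nu-\mu\in\mathcal{R}$. Hence a model $\mathcal{M}\subseteq\Delta(\mathcal{L})$ is identified if and only if
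\[
(\mu+\mathcal{R})\cap\mathcal{M}=\{\mu\}\quad\text{for every }\mu\in\mathcal{M}.
\]
\end{theorem}

\subsection{Proof Sketch}

For $x\in A\subseteq X$, the {\bf cell} $U(x,A)$ is the set of preferences under which the alternatives at least as good as $x$ are exactly those in $A$. Its members are the words $uxv$ in which $u$ lists $A\setminus\{x\}$ and $v$ lists $X\setminus A$. Call a signed measure {\bf balanced} if it gives every cell mass zero. \citet{falmagne} showed that $\mu$ and $\nu$ are observationally equivalent exactly when $\nu-\mu$ is balanced. Swaps are easily seen to be balanced, so the task is to write every balanced measure in terms of swaps.\medskip

Fix any order on $X$ as the alphabet, and call a word {\bf sorted} if its letters appear in that order. The empty word is sorted. From now on, `first,' `last,' `earlier' and `later' compare words in dictionary order. We use one property of this order: sorting an unsorted block of consecutive letters makes a word strictly earlier.

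\begin{dictionary}
Every preference is the first member of a cell or the last member of a conjugate square.
\end{dictionary}

To see why, cut the word just after the letter at which it stops being sorted. If the remainder is sorted, the word is first in that letter's cell. If not, both pieces are unsorted, and sorting one or both gives three earlier words that complete a square.\medskip

The last word in the support of a balanced measure cannot be first in a cell, because nothing in that cell could offset its mass. So it is last in a square, and the corresponding swap eliminates it.

\begin{example}
\citet{ct24} exhibit two triples of preferences on six alternatives that have the same aggregate choices but do not differ by a single swap. The top row below is their difference, with $w$ written for $\delta_w$. Each subsequent row eliminates the last word of the row above, using the cut shown.
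\[
\begin{array}{c|l}
\text{Cut} & \text{Remaining difference}\\ \hline\hline
 & abcdef-abefcd-bacdfe+baefcd-cdbaef+cdbafe\\
cdb\cdot afe & abcdef-abefcd-bacdfe+baefcd-bcdaef+bcdafe\\
bcda\cdot fe & abcdfe-abefcd-bacdfe+baefcd\\
ba\cdot efcd & -abcdef+abcdfe+bacdef-bacdfe\\
ba\cdot cdfe & 0
\end{array}
\]
The swap used at each step depends only on the word being eliminated. \hfill $\blacksquare$
\end{example}

\subsection{Relation to Earlier Proofs}

The proof in \citet{ct24} has three nested procedures. The innermost matches the masses of two families of preferences by merging their cumulative sums. The next repeats this rank by rank to assemble one target preference. The outermost subtracts that preference and starts again. Our proof has a single induction, and it neither searches for swap partners nor divides mass among them.\medskip

The route through \citet{cela} passes to the dual problem, defines edge costs recursively along a topological order, and must then check that these costs are independent of the paths used to define them and reproduce the given function. Our proof needs no duality and constructs no auxiliary function. The route through \citet{csiszar} or \citet{sw} first establishes the stronger fact that swaps connect non-negative integer tables, and then returns to real weights. We work with real weights directly, and the only step specific to the problem concerns a single word.

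\section{Two Refinements}\label{sec:refine}

Neither result in this section is needed for Theorem~\ref{thm:main}.

\subsection{A Basis for the Ryser Subspace}

\citet{ct26} propose computing bounds on identified sets by linear programming over a basis of $\mathcal{R}$. Our proof supplies one. The {\bf standard form} of a preference $w$ is $w=uxv$, where $u$ is the longest sorted initial segment of $w$ having fewer than $n$ letters and $x$ is the next letter. If $v$ is unsorted, call $w$ {\bf reducible}, and let $R_w$ be the swap \eqref{eq:swap} with $p=ux$, $t=v$, and $p',t'$ their sorted versions.

\begin{corollary}\label{cor:basis}
The swaps $R_w$, for $w$ reducible, form a basis of $\mathcal{R}$ in which every integer vector of $\mathcal{R}$ has integer coordinates. In particular, $\dim\mathcal{R}=n!-(n-2)2^{n-1}-2$.
\end{corollary}

The dimension itself is known; see \citet{sw} and \citet{chambers}.

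\subsection{Swaps Within the Simplex}

Theorem~\ref{thm:main} concerns a linear span, and the partial sums in our proof may leave the simplex. If swaps are read as successive transfers within a population, as in the construction of \citet{ct24}, each intermediate measure should be a distribution. This version also has a short proof, by random matching.

\begin{theorem}\label{thm:simplex}
If $\mu,\nu\in\Delta(\mathcal{L})$ are observationally equivalent, there is a finite sequence $\mu=\mu_0,\dots,\mu_m=\nu$ in $\Delta(\mathcal{L})$ whose consecutive differences are weighted Ryser swaps.
\end{theorem}

\section{Conclusion}\label{sec:conc}

In dictionary order, a discrepancy at any preference either forces a later discrepancy or can be traded for earlier ones by a single swap. This is enough to show that Ryser swaps account for every failure of identification in the random utility model, and hence to characterize its identifying restrictions.

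\appendix

\section{Preliminary Results}\label{app:prelim}

The first two lemmas are known. We prove them to keep the argument self-contained.

\begin{lemma}[\citealt{falmagne}]\label{lem:cells}
A signed measure $\sigma$ is balanced if and only if $\rho_\sigma=0$.
\end{lemma}

\begin{proof}
Let $x\in A\subseteq X$. Then $x$ is best in $(X\setminus A)\cup\{x\}$ exactly when every alternative at least as good as $x$ lies in $A$. Therefore
\[
\rho_\sigma\big(x,(X\setminus A)\cup\{x\}\big)=\sum_{C:\;x\in C\subseteq A}\sigma[U(x,C)].
\]
Every menu containing $x$ has this form, so a balanced $\sigma$ has $\rho_\sigma=0$. Conversely, if all these sums vanish, then $\sigma[U(x,A)]=0$ by induction on $|A|$.
\end{proof}

\begin{lemma}\label{lem:swaps}
Every Ryser swap is balanced.
\end{lemma}

\begin{proof}
Consider the four words in \eqref{eq:swap}, where $p,p'$ list $A$. If $x\in A$, the set of alternatives at least as good as $x$ depends only on whether the word begins with $p$ or $p'$. If $x\notin A$, it depends only on whether the word ends with $t$ or $t'$. Each of $p,p',t,t'$ occurs once with each sign, so the masses cancel in every cell.
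\end{proof}

\begin{proof}[Proof of the Dictionary Lemma]
Write the preference as $w=uxv$, where $u$ is its longest sorted initial segment having fewer than $n$ letters and $x$ is the next letter. Let $A$ be the set of letters in $ux$.

If $v$ is sorted, then $w$ is the first member of $U(x,A)$, since sorting the blocks on either side of $x$ turns any other member into $w$.

If $v$ is unsorted, then it is non-empty, so $ux$ is unsorted by the maximality of $u$. Sorting $ux$, or $v$, or both gives three earlier words, which form a conjugate square with $w$.
\end{proof}

\section{Theorem Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
By Lemma~\ref{lem:cells} applied to $\nu-\mu$, it suffices to show that $\mathcal{R}$ is the space of balanced measures. Lemma~\ref{lem:swaps} gives one inclusion.

For the other, let $\sigma\neq0$ be balanced, and let $w$ be the last word with $\sigma(w)\ne0$. If $w$ were the first member of a cell $U$, we would have $\sigma[U]=\sigma(w)\neq0$. So by the Dictionary Lemma, $w$ is the last member of a conjugate square. Let $R$ be the swap on that square with $R(w)=-1$. Then $\sigma+\sigma(w)R$ is balanced, and it vanishes at $w$ and at every later word. Repeating this step at most $n!$ times reduces $\sigma$ to zero, so $\sigma\in\mathcal{R}$.

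It follows that the members of $\mathcal{M}$ observationally equivalent to $\mu$ are exactly those of $(\mu+\mathcal{R})\cap\mathcal{M}$, which gives the second assertion.
\end{proof}

\subsection{Proofs from Section~\ref{sec:refine}}

\begin{proof}[Proof of Corollary~\ref{cor:basis}]
The squares produced in the proof of the Dictionary Lemma are those of the swaps $R_w$, so the proof of Theorem~\ref{thm:main} shows that these swaps span $\mathcal{R}$. If $\sigma$ is an integer vector, then so is $\sigma+\sigma(w)R_w$, and hence all the coefficients used are integers. The $R_w$ are linearly independent because their supports have distinct last words.

It remains to count. A word $uxv$ in standard form that is not reducible is determined by the pair $(x,A)$, where $A$ is the set of letters in $ux$. Among the $n2^{n-1}$ pairs with $x\in A\subseteq X$, a pair fails to arise exactly when $A\ne X$ and $x$ is the alphabetically greatest letter of $A$, since that is when $u$ could be extended. This excludes $2^n-2$ pairs. So exactly $(n-2)2^{n-1}+2$ words are not reducible.
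\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Let $\lambda\in\Delta(\mathcal{L})$ and $1\le k<n$. Draw $w=pt$ from $\lambda$, where $p$ has $k$ letters. Then draw $w'=p't'$ from $\lambda$ conditional on $p'$ listing the same set as $p$. Let $T_k\lambda$ be the law of $pt'$.\footnote{This is a form of the recombination operation of population genetics \citep{geiringer}. The distribution reached at the end of the proof is the one constructed by \citet{falmagne}, which \citet{suleymanov} characterizes as the unique branching-independent rationalization.} The joint law $\pi$ of $(w,w')$ is symmetric and has both marginals equal to $\lambda$, so
\[
T_k\lambda=\lambda+\sum_{w,w'}\frac{\pi(w,w')}{2}\,\big(\delta_{pt'}+\delta_{p't}-\delta_{pt}-\delta_{p't'}\big).
\]
Each summand is zero or a weighted swap. The negative terms together withdraw exactly $\lambda(w)$ from each word $w$. Adding the summands one at a time therefore leads from $\lambda$ to $T_k\lambda$ within $\Delta(\mathcal{L})$, and by Lemma~\ref{lem:swaps} it preserves the mass of every cell.

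Under $T_k\lambda$, the initial segment of length $k$ has the same law as under $\lambda$. Given this segment, with letter set $A$, the next letter is $x\notin A$ with probability proportional to $\lambda[U(x,A\cup\{x\})]$. So if two distributions have the same cell masses and the same law of initial segments of length $k$, their images under $T_k$ have the same cell masses and the same law of initial segments of length $k+1$.

By Lemma~\ref{lem:cells}, $\mu$ and $\nu$ have the same cell masses. In particular they agree on each $U(x,\{x\})$, and so on the law of the top alternative. By induction, $T_{n-1}\cdots T_1\mu=T_{n-1}\cdots T_1\nu$. Follow the swaps from $\mu$ to this common distribution, and then undo those that led to it from $\nu$.
\end{proof}

\end{document}
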